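\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cupp}{\mathord{\cup}}
\newcommand{\capp}{\mathord{\cap}}

\newtheorem{xthm}{Theorem}[section]
\newtheorem{xlem}[xthm]{Lemma}
\newtheorem{xcor}[xthm]{Corollary}
\theoremstyle{remark}
\newtheorem{xrem}[xthm]{Remark}
\newtheorem{xdf}[xthm]{Definition}
\newtheorem{xexample}[xthm]{Example}

\begin{document}
\begin{center}
{\Large\bf Traces on Infinite-Dimensional Brauer Algebras\\[4pt]
for All Values of the Parameter}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all finite traces on the infinite-dimensional Brauer, walled Brauer, rook-Brauer,
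partition and hyperoctahedral diagram algebras for every complex value of the parameter,
including the non-semisimple values. For the Brauer and walled Brauer algebras, an integer
parameter $\de$ produces infinitely many families of traces besides those of Thoma; they
come from the supergroups $OSp(m|n)$ and $GL(m|n)$ with $m-n=\de$. We also show that all
central measures on a pascalized graph are concentrated on the initial graph if and only if
the latter has unbounded degrees. Either result proves a conjecture of Wahl.
\end{abstract}

\section{Diagram algebras and their traces}

Let $V=\C^{m|n}$ be a superspace with a nondegenerate even supersymmetric bilinear form, so
that $n$ is even. The {\it Brauer algebra} $Br_r(\de)$ with $\de=m-n$ acts on $V^{\ot r}$ by
signed permutations and contractions, and it commutes with the even isometries of $V$. This
action is due to R.~Brauer \cite{Brauer} for $n=0$; see \cite{BSR} for the general case.
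When $V$ carries no form and $n$ is arbitrary, the {\it walled Brauer algebra}
$Br_{r,s}(m-n)$ acts in the same way on $V^{\ot r}\ot V^{*\ot s}$ and commutes with
$GL_m(\C)\times GL_n(\C)$ (see \cite{BS}). Thus one integer value of the parameter is
realized by infinitely many superspaces. We shall see that these realizations account for
all indecomposable traces that do not come from symmetric groups.

Fix $\de\in\C$. A {\it diagram} is a partition into blocks of a set of upper points
$1,\dots,r$ and lower points $1',\dots,s'$. The product $xy$ is obtained by placing $x$
above $y$ and replacing each closed component by the factor $\de$. We write $x\ot y$ for
juxtaposition and $x^*$ for the reflection in a horizontal line. The diagrams with $r=s$
form a basis of the {\it partition algebra} on $r$ strands. Those whose blocks have even
size, size at most two, or size exactly two span the {\it hyperoctahedral}, {\it
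rook-Brauer}, and Brauer algebras, respectively. The inductive limits under
$x\mapsto x\ot1$ are denoted by $Part_\infty(\de)$, $H_\infty(\de)$, $rBr_\infty(\de)$, and
$Br_\infty(\de)$.

In the walled case each strand has a sign, and we keep the Brauer diagrams whose strings can
be oriented upward at the positive points and downward at the negative ones. The limit is
$Br_{\infty,\infty}(\de)$. We allow the signs to stand in any order. Reordering the strands
identifies the resulting algebra with $Br_{r,s}(\de)$, uniquely up to an inner automorphism,
so the values of a trace are unambiguous.

Each of these five algebras decomposes as $A=\C[G]\oplus J$. Here $G=S_\infty$ (in the
walled case $G=S_\infty\times S_\infty$), and the ideal $J$ is spanned by the diagrams that
are not permutations.

\begin{xdf}\label{df:trace}
Let $A$ be the union of an increasing sequence of finite-dimensional algebras $A_r$. A
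linear functional $\tau$ on $A$ with $\tau(1)=1$ is a {\it (finite) trace} if its
restriction to every $A_r$ is a nonnegative combination of characters of simple modules.
Equivalently, $\tau(xy)=\tau(yx)$, and $\tau$ is nonnegative on idempotents and zero on
nilpotents.
\end{xdf}

For semisimple $A_r$ this is the usual notion: traces correspond to central measures on the
Bratteli diagram. In general the definition covers the positive traces for {\it every}
involution that preserves the $A_r$. Indeed, if a central functional satisfies
$\tau(x^*x)\ge0$, then the quotient of $A_r$ by the ideal $\{x:\tau(x^*x)=0\}$ is a
finite-dimensional $C^*$-algebra on which $\tau$ is a positive trace.

By the Jordan decomposition, $A$ is spanned by idempotents and nilpotents. Hence the traces
form a compact metrizable convex set, and every trace is a mixture of {\it indecomposable}
(extreme) ones. We call $x$ {\it null} if $\tau(xy)=0$ for all $y\in A$. Null elements form
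a two-sided ideal. An idempotent of trace zero is null, since it kills all simple modules
that occur in $\tau$. The traces that vanish on $J$ are the lifts of the characters of $G$,
which are known from E.~Thoma's theorem \cite{Thoma}. Here are some others.

\begin{xexample}\label{ex:N}
Let $\de=N$ be a positive integer. A diagram acts on $(\C^N)^{\ot r}$ by the matrix whose
entry is $1$ if the corresponding labelling of the $2r$ points is constant on blocks, and
$0$ otherwise. The normalized matrix trace gives a trace $\tau_N$ on $Part_\infty(N)$ and on
$H_\infty(N)$.
\end{xexample}

\begin{xexample}\label{ex:super}
Let $\al=\{\al_1,\dots,\al_m\}$ and $\be=\{\be_1,\dots,\be_n\}$ be multisets of positive
numbers with
$$m-n=\de,\qquad m+n>0 .$$
Call the pair $(\al,\be)$ {\it balanced} if
$\sum\al_i+\sum\be_j=\sum\al_i^{-1}+\sum\be_j^{-1}$. Call it {\it orthosymplectic} if $n$ is
even and each of $\al$, $\be$ is invariant under $x\mapsto x^{-1}$. Let $g$ be the diagonal
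operator on $V=\C^{m|n}$ with spectrum $\al$ on the even part and $\be$ on the odd part. For
an orthosymplectic pair, $g$ is an isometry of a suitable supersymmetric form. Put
$$
\tau_{\al,\be}(x)=\Tr_W(gx)/\Tr_W(g),
$$
where $W=V^{\ot r}$ in the orthosymplectic case and $W=V^{\ot r}\ot V^{*\ot s}$ in the
balanced case. Here $\Tr$ is the ordinary trace, not the supertrace. The eigenvalues of $g$
on $W$ are positive, and its eigenspaces are modules over the diagram algebra. Therefore
$\tau_{\al,\be}$ is a trace on $Br_\infty(\de)$ or on $Br_{\infty,\infty}(\de)$,
respectively.

If the pair is orthosymplectic and either $1\in\al$ or $\de=0$, there is an even $g$-fixed
vector $v$ with $(v,v)=\de$; for $\de=0$ we take $v=0$. Letting the one-point blocks act as
$v$ and $(v,\cdot)$, we extend $\tau_{\al,\be}$ to $rBr_\infty(\de)$.
\end{xexample}

The earlier classifications concern the generic parameter, for which all the algebras are
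semisimple (see H.~Wenzl \cite{Wenzl} for the Brauer algebra). The answer for $Br_\infty$
was stated by S.~Kerov. A.~Vershik and P.~Nikitin \cite{VN} proved that every trace on the
generic Brauer, walled Brauer, and partition algebras vanishes on $J$. They deduced this
from a theorem on pascalized graphs that requires a homogeneity assumption. J.~Wahl
\cite{Wahl2} obtained the same result for the generic rook-Brauer algebra and conjectured it
for the generic $H_\infty$, reducing the conjecture to a system of numerical inequalities.
The traces $\tau_{\al,\be}$ with $mn=0$ are familiar from the theory of product type actions
of compact groups; see \cite{Wassermann,LT}. That theory deals with the semisimple quotients
acting on the tensor powers of one given space.

{\it We remove both restrictions. Theorem~\ref{thm:graph} is a necessary and sufficient
condition valid for every pascalized graph. Theorem~\ref{thm:main}, the main result, says
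that for every $\de\in\C$ the indecomposable traces that do not vanish on $J$ are exactly
those of Examples~\ref{ex:N} and~\ref{ex:super}.}

\section{Central measures on an arbitrary pascalized graph}

Let $\Ga$ be a $\Z_+$-graded graph with finite levels and a single vertex $\emptyset$ on
level $0$. We assume that every vertex has a successor and that every vertex other than
$\emptyset$ has a predecessor. Multiple edges are allowed. Let $|\la|$ be the level of
$\la$, and let $M$ be the adjacency matrix of $\Ga$ regarded as an undirected graph. The
{\it pascalized graph} $\Pi(\Ga)$ of \cite{VN} has the vertices $(n,\la)$ with
$n-|\la|\in2\Z_+$, and it has $M(\la,\nu)$ edges from $(n,\la)$ to $(n+1,\nu)$. We identify
$\Ga$ with the subgraph formed by the vertices $(|\la|,\la)$. The number of paths from the
root to $(n,\la)$ is $\dim(n,\la)=M^n(\emptyset,\la)$.

Denote by $\|\Ga\|\in(0,\infty]$ the norm of $M$ in $\ell^2(\Ga)$, and put
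$\deg\la=\sum_\nu M(\la,\nu)$. Applying $M$ to a basis vector and using the Schur test, we
get
\begin{equation}\label{eq:deg}
(\sup\deg\la)^{1/2}\le\|\Ga\|\le\sup\deg\la .
\end{equation}

A central measure gives the same probability $\varphi(n,\la)$ to all finite paths from the
root to $(n,\la)$. In this way the central measures are identified with the compact convex
set of {\it harmonic functions}:
$$
\varphi\ge0,\qquad \varphi(0,\emptyset)=1,\qquad
\varphi(n,\la)=\sum_\nu M(\la,\nu)\,\varphi(n+1,\nu).
$$
The next lemma is the classical time-shift argument for space-time Markov chains. See
\cite{LS}, and see \cite{DGP} for the recent description of minimal space-time boundaries of
random walks on groups. For certain trees the boundary of $\Pi(\Ga)$ was computed in
\cite{VM,Wahl1}.

\begin{xlem}\label{lem:shift}
Let $\varphi$ be an extreme harmonic function and $t=\varphi(2,\emptyset)$. Then
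$\varphi(n+2,\la)=t\varphi(n,\la)$ for all vertices $(n,\la)$, and $t\le\|\Ga\|^{-2}$.
\end{xlem}
\begin{proof}
The function $\varphi(n+2,\la)$ satisfies the same linear equations as $\varphi$. It does
not exceed $\varphi(n,\la)$, because $M^2(\la,\la)\ge1$. By extremality it equals
$t\varphi$. If $t>0$, then $h(\la)=t^{-n/2}\varphi(n,\la)$ does not depend on $n$, and
$Mh=t^{-1/2}h$. Since $\Ga$ is connected, $h$ is strictly positive. The Schur test now gives
$\|\Ga\|\le t^{-1/2}$.
\end{proof}

\begin{xthm}\label{thm:graph}
For every graph $\Ga$ as above, the sequence
$$
\rho_n=\max_{\la,\ |\la|<n}\frac{\dim(n-2,\la)}{\dim(n,\la)},\qquad n\ge2,
$$
where the maximum is over the vertices $(n,\la)$, is nonincreasing and tends to
$\|\Ga\|^{-2}$. The following conditions are equivalent:
\begin{enumerate}
\item every central measure on $\Pi(\Ga)$ is concentrated on the paths of $\Ga$;
\item $\rho_n\to0$;
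\item the degrees of the vertices of $\Ga$ are unbounded.
\end{enumerate}
\end{xthm}
\begin{proof}
Put $v_n=M^n(\emptyset,\cdot)$. Then $\rho_n$ is the least constant for which
$v_{n-2}\le\rho_nv_n$ pointwise. Applying $M$ to this inequality, we get
$\rho_{n+1}\le\rho_n$. Taking $\ell^2$-norms in it, we get $\rho_n\ge\|\Ga\|^{-2}$. Let
$\rho=\lim\rho_n$.

Choose $\la_N$ at which the maximum $\rho_N$ is attained, and set
$$
\varphi_N(n,\la)=M^{N-n}(\la,\la_N)/\dim(N,\la_N),\qquad n\le N .
$$
These functions take values in $[0,1]$ and satisfy the harmonicity equations for $n<N$.
Moreover, $\varphi_N(2,\emptyset)=\rho_N$. A subsequence converges pointwise to a harmonic
function $\varphi$ with $\varphi(2,\emptyset)=\rho$. Lemma~\ref{lem:shift} and the
Krein--Milman theorem give $\rho\le\|\Ga\|^{-2}$. Thus $\rho=\|\Ga\|^{-2}$, and conditions 2
and 3 are equivalent by \eqref{eq:deg}.

If $\rho>0$, the function $\varphi$ just constructed violates condition 1. If $\rho=0$, then
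$t=0$ in Lemma~\ref{lem:shift}. So all extreme harmonic functions, and hence all harmonic
functions, vanish outside $\Ga$.
\end{proof}

\begin{xrem}
The assumption made in \cite{VN} is that
$\sum_{|\nu|=l}M(\la,\nu)\dim\nu=a_l\dim\la$ for all $\la$ of level $l-1$. The conclusion
there is that $\rho_n\to0$ if and only if $\sup a_l=\infty$. Under this assumption the block
of $M$ between levels $l-1$ and $l$ has norm $\sqrt{a_l}$, by the Perron--Frobenius theorem.
Hence $\sup a_l\le\|\Ga\|^2\le4\sup a_l$, and we recover that result.
\end{xrem}

By \cite{Wahl2}, the Bratteli diagram of the generic algebra $H_\infty$ is the pascalization
of the {\it coupled Young graph}. Its vertices are pairs of Young diagrams $(\la,\mu)$, and
an edge either adds a box to $\mu$ or moves a box from $\mu$ to $\la$. The number of ways to
add a box is unbounded. This proves Wahl's conjecture without his numerical inequalities.

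\begin{xcor}
Every central measure on the pascalized coupled Young graph is concentrated on the coupled
Young graph.
\end{xcor}

\section{Traces for an arbitrary parameter}

Without semisimplicity the pascalized graph no longer describes the traces, so we work with
the diagrams themselves. We begin with the analogue of Thoma's multiplicativity theorem and
of the Vershik--Kerov ring theorem (see \cite{BO}); the proof is the usual one. Conjugation
by a permutation shows that $\tau(1\ot y)=\tau(y)$ for every trace.

\begin{xlem}\label{lem:mult}
A trace $\tau$ on any of the five algebras is indecomposable if and only if
$\tau(x\ot y)=\tau(x)\tau(y)$ for all $x,y$.
\end{xlem}
\begin{proof}
Let $x$ be an idempotent. The functionals $y\mapsto\tau(x\ot y)$ and
$y\mapsto\tau((1-x)\ot y)$ are nonnegative multiples of traces, and their sum is $\tau$. If
$\tau$ is indecomposable, the first one equals $\tau(x)\tau$. For nilpotent $x$ both sides
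of the identity vanish. The general case follows by linearity.

Conversely, write a multiplicative trace as a mixture $\tau=\int\theta\,dP(\theta)$ of
indecomposable ones. For an idempotent $x$ we have
$\int\theta(x)^2dP=\tau(x\ot x)=(\int\theta(x)\,dP)^2$, so $\theta(x)=\tau(x)$ almost
surely. Countably many idempotents determine a trace, so $P$ is a point mass.
\end{proof}

In particular, the traces of Examples~\ref{ex:N} and~\ref{ex:super} are indecomposable. From
now on $\tau$ denotes an indecomposable trace. We write $\cupp$ and $\capp$ for the diagrams
consisting of one upper arc and of one lower arc, $e=\cupp\capp$, and $c_k$ for a $k$-cycle
on $k$ strands. By $o$ we denote the diagram $\{\{1\},\{1'\}\}$, and by $o_S$ the diagram
that is $o$ on the strands from a set $S$ and the identity on the others.

We first treat the partition and hyperoctahedral algebras. The idempotents $E_k$ below are
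the usual projections onto tuples of distinct indices, as in \cite{DeligneSt}.

\begin{xlem}\label{lem:part}
Let $A=Part_\infty(\de)$ or $H_\infty(\de)$. If $\tau(J)\ne0$, then $\de$ is a positive
integer $N$ and $\tau=\tau_N$.
\end{xlem}
\begin{proof}
Let $b_{ij}$ be the diagram with the block $\{i,j,i',j'\}$ and all other strands vertical.
The $b_{ij}$ are commuting idempotents, and $b^{(k)}=b_{12}\cdots b_{1k}$ is the one-block
diagram on $k$ strands. With respect to $\tau$, the idempotents $b_{12},b_{13},\dots$ form
an exchangeable sequence of events. By de Finetti's theorem,
$\tau(b^{(k)})=\mathbb E\,\xi^{k-1}$ for a random variable $\xi\in[0,1]$.

The diagram $x$ with the two even blocks $\{1,\dots,5,1',2',3'\}$ and $\{6,4',5',6'\}$
satisfies $xx^*=b^{(5)}\ot1$ and $x^*x=b^{(3)}\ot b^{(3)}$. By Lemma~\ref{lem:mult},
$\mathbb E\,\xi^4=(\mathbb E\,\xi^2)^2$. Hence $\xi$ is a constant, say $q$. It follows that
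a product of the $b_{ij}$ with $k$ strands and $l$ blocks has trace $q^{k-l}$. Consequently
\begin{equation}\label{eq:markov}
\tau(y\,b_{i,k+1})=q\,\tau(y),\qquad i\le k,
\end{equation}
for every polynomial $y$ in the $b_{jl}$ with $j,l\le k$.

Suppose $q=0$, so that all $b_{ij}$ are null. A diagram $d$ with two points of one row in
the same block equals $b_{ij}d$ or $db_{ij}$ for some $i,j$. Any other diagram in $J$ has
the form $\si o_S$, with $\si$ a permutation and $S\ne\emptyset$. Such diagrams occur only
in the partition algebra, where $o_{\{i\}}=o_{\{i\}}b_{ij}o_{\{i\}}$. Thus $\tau(J)=0$,
contrary to the assumption.

So $q>0$. Put $E_k=\prod_{i<j\le k}(1-b_{ij})$. The idempotents $E_kb_{i,k+1}$, $i\le k$,
are pairwise orthogonal. Therefore
$$
E_{k+1}=E_k\Bigl(1-\sum_{i\le k}b_{i,k+1}\Bigr),\qquad \tau(E_{k+1})=(1-kq)\,\tau(E_k).
$$
All these values are nonnegative, which forces $q=1/N$ for a positive integer $N$. Then
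$E=E_N$ has positive trace and $E_{N+1}$ is null. Conjugating by permutations, we obtain the
following congruence modulo null elements:
\begin{equation}\label{eq:frame}
E\equiv E\sum_{i\le N}b_{ij}\qquad\text{for every }j>N .
\end{equation}
Hence $E\equiv\sum_uE_u$, where $u$ runs over the maps $\{1,\dots,r\}\to\{1,\dots,N\}$ and
$E_u=E\prod_lb_{u(l),N+l}$. By \eqref{eq:markov}, $\tau(E_u)=N^{-r}\tau(E)$.

Let $d$ be a diagram on $r$ strands and $\tilde d=1_N\ot d$. Give the points $l$ and $l'$ of
$d$ the label $u(l)$. If the labels are constant on the blocks of $d$, then
$E_u\tilde dE_u=E_u$. Otherwise two of the first $N$ strands become connected, and the
factor $E$ makes the product zero. Thus
$$
\tau(E)\tau(d)=\tau(E\tilde d)=\sum_u\tau(E_u\tilde dE_u)
=\tau(E)\,N^{-r}\,\#\{u:\ u\text{ is constant on the blocks of }d\}.
$$
It remains to find $\de$. We have $\tilde e\,b_{i,N+1}\tilde e=\tilde e$ for $i\le N$. So
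\eqref{eq:frame} gives $\de E\tilde e=\tilde eE\tilde e\equiv NE\tilde e$. Since
$\tau(E\tilde e)=\tau(E)/N\ne0$, we conclude that $\de=N$ and $\tau=\tau_N$.
\end{proof}

In Lemmas~\ref{lem:loops}--\ref{lem:parity} the algebra is $Br_\infty(\de)$ or
$Br_{\infty,\infty}(\de)$. Consider the idempotent $z=(\cupp\ot1)(1\ot\capp)$ on three
strands, with signs $+,-,+$ in the walled case. Put $t=\tau(z)\ge0$.

The {\it closure} of a diagram on $r$ strands is the system of loops obtained by gluing each
point $i$ to $i'$. In the walled case the loops are oriented; otherwise we orient them
arbitrarily. Put $\eps_i=1$ if the glued point $i$ is passed upward, and $\eps_i=-1$
otherwise. The {\it winding number} of a loop $C$ is $w(C)=\sum_{i\in C}\eps_i$. These
numbers give the cycle type used by A.~Ram \cite{Ram}.

If $t>0$, we put $T(x)=t^{-r/2}\tau(x)$ for an element $x$ on $r$ strands, and we define
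$$
p_0=\de,\qquad p_{\pm k}=T(c_k),\quad k\ge1 .
$$
In the walled case the cycle is taken on strands of sign $\pm$; in the Brauer case
$p_{-k}=p_k$. In both cases $p_1=p_{-1}=t^{-1/2}$ and $T(x\ot y)=T(x)T(y)$.

\begin{xlem}\label{lem:loops}
If $t=0$, then $\tau(J)=0$. If $t>0$, then for every diagram $d$ we have
\begin{equation}\label{eq:loops}
T(d)=\prod_Cp_{w(C)},
\end{equation}
where $C$ runs over the loops of the closure of $d$. Moreover, $T(xy)=T(yx)$ whenever both
products are defined, even if they have different numbers of strands.
\end{xlem}
\begin{proof}
A diagram $d\in J$ on $r$ strands has an upper arc. After a conjugation we may write
$d=(1_{r-2}\ot\cupp)d_0$, with signs $+,-$ on the last two strands in the walled case. Put
$$
d'=d_0(1_{r-2}\ot\cupp),\qquad a=1_{r-2}\ot\cupp\ot1,\qquad a'=1_{r-1}\ot\capp .
$$
Then $a'a=1$ and $d\ot1=a(d_0\ot1)=aa'(d\ot1)$. Hence
\begin{equation}\label{eq:reduce}
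\tau(d)=\tau\bigl((d\ot1)aa'\bigr)=\tau\bigl(a(d'\ot1)a'\bigr)=\tau(d'\ot z)=t\,\tau(d').
\end{equation}
This proves the first claim. For $t>0$ it says that $T(d)=T(d')$. The passage from $d$ to
$d'$ deletes from one loop two glued points with opposite $\eps_i$. If no glued points
remain on that loop, it becomes the factor $\de=p_0$. So \eqref{eq:loops} reduces by
induction to the case of permutations, where it follows from Lemma~\ref{lem:mult}.

Finally, for diagrams $x,y$, the closures of the stacked pictures $xy$ and $yx$ consist of
the same loops with the same winding numbers. A loop removed during multiplication has
winding number $0$ and contributes $\de=p_0$. Hence $T(xy)=T(yx)$.
\end{proof}

Assume in the next four lemmas that $t>0$. Let $\psi$ be the homomorphism of the ring of
symmetric functions that sends the $k$-th power sum to $p_k$ for $k\ge1$. Let
$y_\la\in\C[S_r]$ be a minimal idempotent of type $\la$, placed on positive strands in the
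walled case. By the Frobenius formula, $\psi(s_\la)=T(y_\la)\ge0$, where $s_\la$ is the
Schur function. We shall use two known facts.

\begin{xthm}[\cite{Thoma,BR}; see also \cite{BO}]\label{thm:thoma}
\begin{enumerate}
\item A homomorphism $\psi$ is nonnegative on all Schur functions if and only if
$$
p_1=\gamma+\sum\al_i+\sum\be_j,\qquad p_k=\sum\al_i^k-\sum(-\be_j)^k\quad(k\ge2)
$$
for some $\gamma\ge0$ and some finite or countable summable multisets $\al,\be$ of positive
numbers. These data are unique.
\item Suppose $\gamma=0$ and $\al,\be$ have finite sizes $m,n$. Then the value
$\psi(s_\la)$, denoted by $s_\la(\al|\be)$, is nonzero if and only if $\la_{m+1}\le n$.
\end{enumerate}
\end{xthm}

The comparison of factorial and exponential growth in the next proof is modelled on an
argument of P.~Deligne \cite{Deligne}.

\begin{xlem}\label{lem:finite}
The parameters of $\psi$ satisfy $\gamma=0$, and the multisets $\al,\be$ are finite.
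\end{xlem}
\begin{proof}
Let $y\in\C[S_r]$ be an idempotent and $y^\vee$ its rotation by $180^\circ$, which lies on
negative strands in the walled case. Denote by $\cupp_r$ and $\capp_r$ the diagrams of $r$
nested arcs. Put
$$
Y=y\ot y^\vee\ot y,\qquad a=Y(\cupp_r\ot1_r),\qquad a'=(1_r\ot\capp_r)Y .
$$
Straightening the strings gives $a'a=y^3=y$. Also $ay=a$. So $aa'$ and $Y-aa'$ are
idempotents, and Lemma~\ref{lem:loops} yields
$$
T(y)^2\,T(y^\vee)=T(Y)\ge T(aa')=T(y).
$$

Suppose that $\psi(s_\la)>0$ for all $\la$. Then $T(y_\la)T(y_\la^\vee)\ge1$ for all $\la$.
Let $f_\la$ be the dimension of the simple $S_r$-module of type $\la$. Decomposing the
identity into minimal idempotents, we get
$$
t^{-r}=\Bigl(\sum_{|\la|=r}f_\la T(y_\la)\Bigr)\Bigl(\sum_{|\la|=r}f_\la T(y^\vee_\la)\Bigr)
\ge\sum_{|\la|=r}f_\la^2=r!\,,
$$
which fails for large $r$. Thus $\psi(s_\la)=0$ for some $\la$.

The Littlewood--Richardson coefficients are nonnegative, so deleting some of the parameters
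cannot increase $\psi(s_\la)$. But $s_\la$ is already positive on a single parameter
$\gamma>0$, on any $|\la|$ of the $\al_i$, and on any $|\la|$ of the $\be_j$. The lemma
follows.
\end{proof}

Let $m$ and $n$ be the sizes of $\al$ and $\be$. Then $m+n>0$, since $p_1>0$. Let $R$ be the
rectangular Young diagram with $m+1$ rows and $n+1$ columns, and let $\chi^R$ be its
character. By Theorem~\ref{thm:thoma}, $T(y_R)=0$. Hence the element
$$
Z=\sum_{\si\in S_{|R|}}\chi^R(\si)\,\si
$$
is null.

To obtain relations among all the $p_k$, $k\in\Z$, we put labels on the strands of $Z$.
Substitutions of this kind are standard for trace identities and pseudocharacters; see
\cite{IKO} for their diagrammatic form. Let $L$ be the linear functional on
$\C[\zeta,\zeta^{-1}]$ with $L(\zeta^k)=p_k$. For a diagram $d$ on $r$ strands and Laurent
polynomials $F_1,\dots,F_r$, put
$$
T(d;F_1,\dots,F_r)=\prod_CL\Bigl(\prod_{i\in C}F_i(\zeta^{\eps_i})\Bigr),
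$$
and extend this linearly in $d$. In the Brauer case the orientations do not matter, because
$p_{-k}=p_k$.

\begin{xlem}\label{lem:labels}
If $x$ is null, then $T(x;F_1,\dots,F_r)=0$ for all $F_1,\dots,F_r$.
\end{xlem}
\begin{proof}
By multilinearity we may take $F_i=\zeta^{k_i}$. Define
$$
G_k=c_k\quad(k\ge1),\qquad G_k=(e\ot1_{-k})(1\ot c_{1-k})\quad(k\le0).
$$
Call all strands of $G_k$ except the first {\it auxiliary}. In the walled case they have the
sign of the first strand if $k\ge1$, and the opposite sign if $k\le0$. When the auxiliary
strands are closed, $G_k$ becomes a single string. For $k\ge1$ it passes $k-1$ glued points
in the direction of the first strand. For $k\le0$ it passes $1-k$ glued points in the
opposite direction.

Let $D$ be the diagram formed by $G_{k_1},\dots,G_{k_r}$, where the first strand of
$G_{k_i}$ is placed at position $i$ and the auxiliary strands occupy disjoint sets of
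positions beyond $r$. The closure of the picture $(d\ot1)D$ has the same loops as the
closure of $d$, with each contribution $\eps_i$ replaced by $k_i\eps_i$. By
\eqref{eq:loops},
$$
T(x;\zeta^{k_1},\dots,\zeta^{k_r})=T\bigl((x\ot1)D\bigr)=0 .\qedhere
$$
\end{proof}

\begin{xlem}\label{lem:allk}
For all $k\in\Z$ we have $p_k=\sum\al_i^k-\sum(-\be_j)^k$. In particular, $\de=m-n$.
\end{xlem}
\begin{proof}
Put $r=|R|$. By Lemma~\ref{lem:labels}, $T(Z;\zeta^{k+1},\zeta,\dots,\zeta)=0$. Group the
permutations by the length $l$ of the cycle containing $1$. We obtain
$$
\sum_{l=1}^r\theta_l\,p_{k+l}=0\qquad\text{for all }k\in\Z,
$$
with coefficients $\theta_l$ independent of $k$. Let $R^-$ be $R$ without its corner box.
The restriction of $\chi^R$ to $S_{r-1}$ is $\chi^{R^-}$, so
$\theta_1=(r-1)!\,s_{R^-}(\al|\be)$. This is nonzero, since $R^-_{m+1}=n$.

Thus the two-sided sequence $(p_k)$ is annihilated by a nonzero polynomial in the shift
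operator. The same is then true of $u_k=p_k-\sum\al_i^k+\sum(-\be_j)^k$. We know that
$u_k=0$ for $k\ge1$. The recurrence expresses each $u_k$ through later terms, so $u_k=0$ for
all $k$.
\end{proof}

\begin{xlem}\label{lem:parity}
For the Brauer algebra, the pair $(\al,\be)$ is orthosymplectic.
\end{xlem}
\begin{proof}
We have $p_{-k}=p_k$, and the sequences $(x^k)_{k\in\Z}$ with distinct $x\ne0$ are linearly
independent. The numbers $\al_i$ are positive and the numbers $-\be_j$ are negative, so they
cannot cancel. By Lemma~\ref{lem:allk}, both $\al$ and $\be$ are invariant under inversion.
Therefore $n$ has the same parity as the multiplicity $\kappa$ of $1$ in $\be$.

Suppose that $\kappa=2h-1$ is odd. Let $\be'$ be $\be$ with the ones removed, and put
$r=|R|$; note that $2h\le n+1\le r$. By Lemma~\ref{lem:allk},
$L(F)=\sum F(\al_i)-\sum F(-\be_j)$. So $L(F)$ depends only on the values of $F$ on the
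inversion-invariant set $X=\{\al_i\}\cup\{-\be_j\}$. Choose a polynomial $\pi$ equal to $1$
at $-1$ and to $0$ on the rest of $X$. Label the first $2h$ strands by $\pi$ and the others
by $F=\zeta(1-\pi)$. Lemma~\ref{lem:labels} gives
\begin{equation}\label{eq:parity}
\sum_{\si\in S_r}\chi^R(\si)\,
T\bigl(\si(e^{\ot h}\ot1_{r-2h});\pi,\dots,\pi,F,\dots,F\bigr)=0 .
\end{equation}

A loop carrying both labels contributes zero. For $j>2h$ the points $j$ and $\si(j)$ lie on
one loop, so only the permutations $\si=\si_1\times\si_2\in S_{2h}\times S_{r-2h}$ survive.
Each loop of $\si_1e^{\ot h}$ contributes $-\kappa$; let $\ell(\si_1)$ be the number of
these loops. A $k$-cycle of $\si_2$ contributes $\sum\al_i^k-\sum(-\be'_j)^k$.

Since $R$ is a rectangle, the restriction of $\chi^R$ to $S_{2h}\times S_{r-2h}$ is
$\sum_\mu\chi^\mu\times\chi^{\hat\mu}$. Here $\mu\subset R$, $|\mu|=2h$, and
$\hat\mu_i=n+1-\mu_{m+2-i}$ is the complementary diagram. Summing over $\si_2$ turns
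\eqref{eq:parity} into
$$
\sum_\mu s_{\hat\mu}(\al|\be')\sum_{\si_1\in S_{2h}}\chi^\mu(\si_1)(-\kappa)^{\ell(\si_1)}=0 .
$$
By Theorem~\ref{thm:thoma}, $s_{\hat\mu}(\al|\be')\ne0$ exactly when
$n+1-\mu_1\le n-\kappa$, that is, when $\mu$ is the single row $(2h)$. Hence
$\sum_{\si_1}(-\kappa)^{\ell(\si_1)}=0$.

On the other hand, the closure of $\si_1e^{\ot h}$ is the union of a fixed perfect matching
of $2h$ points with its image under $\si_1$. Every matching occurs as the image $2^hh!$
times. In the image, a given point is either joined to its fixed partner, which closes a
loop, or to one of the other $2h-2$ points, which does not. Induction on $h$ gives
$$
\sum_{\si_1\in S_{2h}}x^{\ell(\si_1)}=2^hh!\;x(x+2)\cdots(x+2h-2).
$$
This does not vanish at the odd integer $x=-\kappa$, a contradiction.
\end{proof}

It remains to consider the rook-Brauer algebra. By Lemma~\ref{lem:mult}, an indecomposable
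trace on it restricts to an indecomposable trace on $Br_\infty(\de)$. We keep the notation
$t$, $T$, $p_k$, $\al$, $\be$.

\begin{xlem}\label{lem:rook}
An indecomposable trace $\tau$ on $rBr_\infty(\de)$ is determined by its restriction to
$Br_\infty(\de)$. If $t=0$, then $\tau(J)=0$. If $t>0$ and $\de\ne0$, then $1\in\al$.
\end{xlem}
\begin{proof}
Formula \eqref{eq:reduce} holds for every diagram with an upper arc. Its mirror image holds
for lower arcs, since $z^*$ is conjugate to $z$. A diagram without arcs is conjugate to a
tensor product of diagrams $c_ko_S$. So for the first two claims it suffices to compute
$\tau(c_ko_S)$ for $S\ne\emptyset$.

If $\de=0$, then $(c_ko_S)^k$ is a multiple of $o^{\ot k}$, whose square is zero. Hence
$\tau(c_ko_S)=0$.

If $\de\ne0$, consider the idempotents $u=o/\de$ and $u_S=\de^{-|S|}o_S$. Then
$(c_ku_S-u^{\ot k})^k=0$, so $\tau(c_ku_S)=\tau(u)^k$. The idempotents $P=u\ot u$ and
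$Q=e/\de$ satisfy $PQP=P/\de$ and $QPQ=Q/\de$, so they have equal traces. By
\eqref{eq:reduce}, $\tau(Q)=t$. Thus $\tau(u)=\sqrt t$, and the first two claims follow.

Now let $t>0$ and $\de\ne0$. We have shown that $T(c_ku_S)=1$ for $S\ne\emptyset$, whence
$T(c_k(1-u)^{\ot k})=p_k-1$. So the homomorphism with power sums $p_k-1$ takes $s_\la$ to
$T(y_\la(1-u)^{\ot|\la|})\ge0$. By Theorem~\ref{thm:thoma} it has parameters
$\al'',\be'',\gamma''$, and uniqueness gives $\al=\al''\cup\{1\}$.
\end{proof}

We can now state the classification.

\begin{xthm}\label{thm:main}
Let $\de\in\C$. The indecomposable traces on each of the five algebras are the lifts of the
indecomposable characters of $G$, together with the following pairwise distinct traces, none
of which vanishes on $J$:
\begin{enumerate}
\item on $Br_\infty(\de)$, the traces $\tau_{\al,\be}$ for all orthosymplectic pairs with
$m-n=\de$;
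\item on $Br_{\infty,\infty}(\de)$, the traces $\tau_{\al,\be}$ for all balanced pairs with
$m-n=\de$;
\item on $rBr_\infty(\de)$, the traces $\tau_{\al,\be}$ for all orthosymplectic pairs with
$m-n=\de$, subject to the condition $1\in\al$ when $\de\ne0$;
\item on $Part_\infty(\de)$ and on $H_\infty(\de)$, the single trace $\tau_\de$ if $\de$ is
a positive integer, and none otherwise.
\end{enumerate}
\end{xthm}
\begin{proof}
All the listed traces are indecomposable by Lemma~\ref{lem:mult}. Part 4 follows from
Lemma~\ref{lem:part} and the equality $\tau_N(e)=1/N$.

Consider a trace $\tau_{\al,\be}$. The image of $z$ is isomorphic to $V$ as a $g$-module,
and $\Tr_Vg=\Tr_{V^*}g$. Hence $t=(\Tr_Vg)^{-2}>0$, and $T(x)=\Tr_W(gx)$. Evaluating on the
signed cyclic permutations gives $p_k=\sum\al_i^k-\sum(-\be_j)^k$ for all $k\in\Z$. In
particular, distinct pairs give distinct traces.

Conversely, let $\tau$ be an indecomposable trace on the Brauer or walled Brauer algebra
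with $\tau(J)\ne0$. Then $t>0$ by Lemma~\ref{lem:loops}. Lemmas~\ref{lem:finite}
and~\ref{lem:allk} provide a pair $(\al,\be)$ with $m-n=\de$. It is balanced because
$p_1=p_{-1}$, and in the Brauer case it is orthosymplectic by Lemma~\ref{lem:parity}. The
traces $\tau$ and $\tau_{\al,\be}$ have the same $p_k$ and the same $t=p_1^{-2}$. They
coincide by \eqref{eq:loops}. This proves parts 1 and 2. Part 3 follows from part 1,
Lemma~\ref{lem:rook}, and Example~\ref{ex:super}.
\end{proof}

\begin{xcor}
All traces on $Br_\infty(\de)$, $Br_{\infty,\infty}(\de)$, or $rBr_\infty(\de)$ factor
through $\C[G]$ if and only if $\de\notin\Z$. For $Part_\infty(\de)$ and $H_\infty(\de)$
this holds if and only if $\de\notin\{1,2,\dots\}$.
\end{xcor}

This corollary contains the classifications of traces on diagram algebras in
\cite{VN,Wahl2}, and it gives a second proof of Wahl's conjecture. The same superspaces
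$\C^{m|n}$ appear in the description of the ideals of Deligne's categories
\cite{CH,Coulembier}, which we have not used.

\section{About the involution and the $K_0$-functor}

For real $\de$ the reflection of diagrams extends to an antilinear involution $*$. Call a
trace {\it $*$-positive} if $\tau(x^*x)\ge0$ for all $x$. By the discussion after
Definition~\ref{df:trace}, this means that all simple modules occurring in $\tau$ are
unitarizable. Hence the $*$-positive traces form a closed face of the set of all traces, and
its extreme points are among the traces of Theorem~\ref{thm:main}.

\begin{xthm}
Let $\de$ be real. The lifts of the characters of $G$ and the traces $\tau_N$ are
$*$-positive. A trace $\tau_{\al,\be}$ is $*$-positive if and only if $mn=0$.
\end{xthm}
\begin{proof}
The map $A\to\C[G]$ and the action on $(\C^N)^{\ot r}$ respect the involution, which gives
the first claim. If $mn=0$, choose an inner product on $V$ invariant under a maximal compact
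subgroup of the corresponding classical group. Permutations then act by unitary operators,
and $e/\de$ acts as the orthogonal projection onto the invariant line. In the rook case
$n=0$, and up to an isometry the vector $v$ is real. So $W$ is unitarizable, and
$\tau_{\al,\be}$ is $*$-positive.

Conversely, let $\tau_{\al,\be}$ be $*$-positive, and put $r=|\de|+1$. Let $P\in\C[S_r]$ be
the antisymmetrizer if $\de\ge0$ and the symmetrizer if $\de<0$. For
$\omega=(P\ot1_r)\cupp_r$ we have
$$
\omega^*\omega=\de(\de\mp1)\cdots(\de\mp(r-1))/r!=0,
$$
where the upper sign refers to the antisymmetrizer. So $x=\omega\cupp_r^*$ satisfies
$x^*x=0$, and $x$ is null by the Cauchy--Schwarz inequality. Straightening strings and using
Lemma~\ref{lem:loops}, we get
$$
0=T\bigl((x\ot1_r)(1_r\ot\capp_r^*\capp_r)\bigr)
=T\bigl((1_r\ot\capp_r)(\omega\ot1_r)\bigr)=T(P).
$$
Thus $s_{(1^r)}(\al|\be)=0$ or $s_{(r)}(\al|\be)=0$. By Theorem~\ref{thm:thoma}, $n=0$ or
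$m=0$.
\end{proof}

Following \cite{VN}, we call the projective module $Ax$ of an idempotent $x$, and its class
in $K_0(A)$, {\it infinitesimal} if every trace vanishes on $x$. For the generic parameter
this holds for all idempotents of $J$. At the integer values the picture is different.

\begin{xthm}
For $\de\in\Z$, no nonzero idempotent of $Br_\infty(\de)$ or $Br_{\infty,\infty}(\de)$
defines an infinitesimal module. For a positive integer $N$, an idempotent on $r$ strands in
$Part_\infty(N)$ or $H_\infty(N)$ defines an infinitesimal module if and only if it lies in
$J$ and annihilates $(\C^N)^{\ot r}$.
\end{xthm}
\begin{proof}
Let $x\ne0$ be an idempotent on $r$ strands in one of the first two algebras. Choose
$m\ge r$ such that $n=m-\de$ is even and nonnegative, and take $g=1$. Label the $r$ strings
of a diagram by distinct even basis vectors, orthonormal in the Brauer case. The resulting
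matrix entry is nonzero for this diagram and zero for all others. So the action on $W$ is
faithful, and $\tau_{\al,\be}(x)=\operatorname{rank}_W(x)/\dim W>0$.

The second claim follows from part 4 of Theorem~\ref{thm:main}, because the regular
character of $G$ is positive on every nonzero idempotent of $\C[G]$.
\end{proof}

\end{document}
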